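\documentclass[paper=a4,headings=normal,DIV=16]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\DeclareMathOperator{\Curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\var}{var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{\Large Global Regularity of Quasilinear Maxwell Equations with Retarded Saturable Kerr Response and Interface}
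\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
We study Maxwell's equations in three space dimensions for media whose permittivity is a time-delayed, saturable function of the electric field. The system is quasilinear, and its coefficients may jump across smooth interfaces. We prove that smooth data of any size generate a solution which exists for all times, is smooth up to the interfaces, and is unique among all square integrable solutions. No symmetry is assumed. In particular, the Kerr--Debye model with saturation is globally well-posed in $\R^3$. The proof combines an estimate for slightly more than $3/2$ time derivatives with a Schauder estimate for the relative oscillation of the field.
\end{abstract}

\section{Introduction}

In a body $\Omega\subseteq\R^3$ with permeability $\mu$, the electric and magnetic fields obey
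\begin{equation}\label{eq:maxwell}
\partial_tD-\Curl H=\varPhi,\qquad \mu\,\partial_tH+\Curl E=\varPsi ,
\end{equation}
where $\varPhi,\varPsi$ are given sources and a material law expresses $D$ through $E$. The basic effect of nonlinear optics is that light changes the refractive index. If this change is instantaneous, plane waves steepen into shocks, see \cite{Lax}. A real medium needs time to respond, which is described by the Kerr--Debye model \cite{ZJ}
\begin{equation}\label{eq:KD}
D=(\epsilon_0+\chi)E,\qquad \tau\,\partial_t\chi+\chi=g(x,|E|^2).
\end{equation}
The classical choice of $g$ is linear in the intensity $I=|E|^2$. Since the index cannot grow without bound, one also uses saturable laws such as $g=I/(1+I)$. We treat \eqref{eq:KD} as a special case of the retarded law
\begin{equation}\label{eq:law}
\begin{gathered}
D=\epsilon[E]\,E+P[E],\\
\epsilon[E](t)=\epsilon_0(t)+\int_{-\infty}^tK(t-s,x,E(s))\dd s,\qquad
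P[E](t)=\int_{-\infty}^tL(t-s,x,E(s))\dd s .
\end{gathered}
\end{equation}
The body may consist of several materials. The tangential components of $E$ and $H$ are then continuous across the interface $\Gamma$, and the outer boundary is a perfect conductor.

Our question is whether memory prevents singularities for large fields. Dohnal, Ionescu-Tira and Waurick \cite{DIW} developed a solution theory for retarded laws with interface in exponentially weighted spaces. It needs the time derivative of the nonlinear polarization to be (locally) Lipschitz in the solution space. This gives global $L^2$-solutions for saturable laws with $K=0$, while their multilinear examples require small data or a cutoff in time. A kernel $K\ne0$ is outside this theory, because the term $\epsilon[E]\partial_tE$ makes the system quasilinear. Local results for retarded laws are found in \cite{BS}, and for instantaneous laws with interface in \cite{SS}. Small solutions of instantaneous systems with conductivity are global by \cite{LPS}.

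For large data in three dimensions, global regularity is known for \emph{semilinear} models in the whole space, such as the anharmonic oscillator with saturation \cite{JMR} and the Maxwell--Bloch system \cite{DR}. The results closest to ours concern \eqref{eq:KD} with $g=I$. Carbou, Hanouzet and Natalini \cite{CHN} and Carbou and Hanouzet \cite{CH} obtained global smooth solutions in one dimension and in the two-dimensional transverse electric case, and Kanso \cite{Kanso} did so for small data in $\R^3$. We know of no earlier proof of global regularity for large three-dimensional data in a model with a field-dependent index, with or without saturation.

\medskip
The main aim of this paper is to give such a proof for saturable laws, in the presence of interfaces (Theorem~\ref{thm:main} and Corollary~\ref{cor:KD}). The classical law $g=I$ is not covered, see Section~\ref{sec:closing}. Two difficulties have to be overcome.

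First, energy estimates control one time derivative of the fields, whereas boundedness corresponds to more than $3/2$ derivatives. We cannot use Strichartz estimates, since we have no bound on the spatial derivatives of $\epsilon[E]$. Instead we exploit that a large, quickly varying field spends little time in the range where the medium is not saturated. At the order $3/2+\sigma$ this leads to a growth rate $\sigma^{-1}X^{\sigma}$ for the relevant norm $X$. As $\sigma\to0$, the time on which such a rate is harmless becomes independent of the size of the solution. Choosing an exponent in dependence on the solution is familiar from \cite{Yud}.

Second, the gradient part of $E$ does not propagate, and it is only as regular as $\epsilon[E]$. The usual Schauder estimate gives a superlinear inequality for the H\"older norm of $\epsilon[E]$. We use a pointwise version in which the oscillation of $E$ is measured relative to the local size of $E$. A saturable kernel responds only to this relative oscillation, and the inequality becomes linear.

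\medskip
Section~\ref{sec:wp} states the results and shows that a solution persists as long as $E$ is bounded. Section~\ref{sec:time} contains the estimate in time, and Section~\ref{sec:space} the estimate in space, which completes the proof. Section~\ref{sec:closing} discusses the hypotheses.

\section{The Maxwell system with a field-dependent permittivity}\label{sec:wp}

\subsection{Material laws and main result}

Let $\Omega\subset\R^3$ be a bounded smooth domain and let $\Gamma\subset\Omega$ be a finite, possibly empty, union of disjoint smooth closed surfaces. Let $\Omega_i$ be the components of $\Omega\setminus\Gamma$. A function is \emph{piecewise smooth} if it is smooth on each $\overline{\Omega}_i$, jointly with its other variables. We put $\Hs^k=\bigoplus_iH^k(\Omega_i)$ and $\Cs^\alpha=\bigoplus_iC^\alpha(\overline\Omega_i)$, with seminorm $[\,\cdot\,]_\alpha$. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, $\jb{\xi}=(1+|\xi|^2)^{1/2}$ and $\partial_t^{-1}=\int_{-\infty}^t$. The space $\Ss_T$ consists of the piecewise smooth fields on $(-\infty,T]\times\Omega$ that vanish for $t\le0$.

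The boundary and transmission conditions are encoded in the skew-selfadjoint operator
\[
\A=\begin{pmatrix}0&-\Curl\\ \Curl&0\end{pmatrix},\qquad \dom(\A)=H_0(\Curl,\Omega)\times H(\Curl,\Omega).
\]
As in \cite{DIW}, we consider the system on the whole time axis,
\begin{equation}\label{eq:sys}
\partial_t\begin{pmatrix}\epsilon[E]E+P[E]\\ \mu H\end{pmatrix}+\A\begin{pmatrix}E\\H\end{pmatrix}=\begin{pmatrix}\varPhi\\ \varPsi\end{pmatrix},\qquad E=H=0\ \text{ for }t\le0 .
\end{equation}
Initial values are discussed in Section~\ref{sec:initial}. A \emph{smooth solution} on $(-\infty,T]$ belongs to $\Ss_T$ and has values in $\dom(\A)$. A \emph{weak solution} belongs to $L^2((-\infty,T)\times\Omega)^6$ and satisfies \eqref{eq:sys} when tested with $C_c^\infty((-\infty,T),\dom(\A))$. We impose three conditions.

\begin{description}
\item[(M1)] The symmetric matrices $\mu(x)$, $\epsilon_0(t,x)$, $K(s,x,\xi)$ and the vector $L(s,x,\xi)$ are real and piecewise smooth for $t\in\R$, $s\ge0$, $\xi\in\R^3$. The kernels $K,L$ vanish at $\xi=0$, and $\mu$ is uniformly positive definite. For each $T$ there is $c_T>0$ such that $\epsilon[E]\ge c_T$ on $[0,T]\times\Omega$ for all bounded measurable $E$ vanishing for $t\le0$.
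\item[(M2)] (Saturation) There are $\gamma>1/2$ and piecewise smooth matrices $K_\infty(s,x)$, $L_\infty(s,x)$ such that, for all $j,\beta,\beta'$ and locally uniformly in $s\geq 0$,
\[
|\partial_s^j\partial_x^\beta\partial_\xi^{\beta'}(K-K_\infty)|+|\partial_s^j\partial_x^\beta\partial_\xi^{\beta'}(\partial_\xi L-L_\infty)|\lesssim\jb{\xi}^{-\gamma-|\beta'|}.
\]
\item[(M3)] There are disjoint closed sets $S_K,S_L\subseteq\overline\Omega$ with $K=0$ for $x\notin S_K$ and $L=0$ for $x\notin S_L$.
\end{description}
Condition (M3) is void if $K=0$ or $L=0$. No decay of the kernels in $s$ is required.

\begin{thm}[Global regularity for large data]\label{thm:main}
Assume \textup{(M1)--(M3)}, and let $\varPhi,\varPsi$ be piecewise smooth on $\R\times\Omega$ and zero for $t\le0$. Then \eqref{eq:sys} has a solution $(E,H)$ which is smooth on $(-\infty,T]$ for every $T>0$. Every weak solution $(\hat E,\hat H)$ on $(-\infty,T)$ with square integrable sources $\hat\varPhi,\hat\varPsi$ vanishing for $t\le0$ satisfies
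\begin{equation}\label{eq:stab}
\|(\hat E-E,\hat H-H)\|_{L^\infty(0,T;L^2)}\le C\,\|(\hat\varPhi-\varPhi,\hat\varPsi-\varPsi)\|_{L^2(0,T;L^2)},
\end{equation}
with $C$ independent of $\hat E,\hat H,\hat\varPhi,\hat\varPsi$. In particular, $(E,H)$ is the only weak solution.
\end{thm}

\begin{ex}\label{ex:laws}
Let $\epsilon_0(x)$ be uniformly positive definite. Let $g(x,I)=g_0(x)I/(1+g_1(x)I)$ with piecewise smooth $g_0\ge0$ and $g_1$, where $\inf g_1>0$. In the following cases (M2) holds with $\gamma=2$.
\begin{enumerate}
\item[(i)] The saturable Kerr--Debye law is $K=\tau^{-1}e^{-s/\tau}g(x,|\xi|^2)\,\mathrm{Id}$, $L=0$. Here (M1) holds for any size of $g_0$. Different nonlinear and linear dielectrics may meet at $\Gamma$.
\item[(ii)] For $K=k(s)g(x,|\xi|^2)\,\mathrm{Id}$ with an oscillating (Raman) kernel $k$, condition (M1) holds if $\epsilon_0-\|k\|_{L^1}\sup g$ is uniformly positive definite.
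\item[(iii)] The choice $K=0$, $L=k_1(s,x)\xi+k_2(s,x)g(x,|\xi|^2)\xi$ covers conductors, Drude--Lorentz media and the saturable Kerr-type polarization of \cite{DIW}, with metal--dielectric interfaces.
\end{enumerate}
Materials of type (iii) can be combined with those of type (i) or (ii) if they do not touch.
\end{ex}

\subsection{Linear equations and div--curl estimates}

We use three known results. Let $\Pi$ be the orthogonal projection of $L^2(\Omega)^3$ onto the divergence-free fields, so that $w-\Pi w\in\nabla H_0^1(\Omega)$.

\begin{description}
\item[(R1)] Let $\M,\mathcal N$ be piecewise smooth $6\times6$ matrices on $[0,T]\times\Omega$, with $\M$ symmetric and uniformly positive definite. For $F\in\Ss_T$, the equation $(\M\partial_t+\mathcal N+\A)W=F$ has a unique solution $W\in\Ss_T$ with values in $\dom(\A)$. This is \cite[Theorem 3.1]{SS}; the compatibility conditions are trivially satisfied.
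\item[(R2)] If $w\in H_0(\Curl,\Omega)$ and $2\le q\le6$, then $\|\Pi w\|_{W^{1,q}(\Omega)}\lesssim\|w\|_2+\|\Curl w\|_q$, see \cite{AS}.
\item[(R3)] Let $a$ be a measurable symmetric matrix with $c\le a\le C$. There is $p_0\in(2,6]$, depending only on $c,C,\Omega$, such that $w\in L^2$ and $\Div(aw+f)=0$ imply $\|w\|_p\lesssim\|\Pi w\|_p+\|f\|_p$, uniformly in $p\in[2,p_0]$. This is Meyers' theorem \cite{Mey}, applied to the potential of $w-\Pi w$.
\end{description}

We also need a form of Weber's regularity estimate \cite{Web} which displays the dependence on the coefficient.

\begin{lem}\label{lem:divcurl}
Let $a,w,f$ be piecewise smooth, with $a$ symmetric, $c\le a\le C$ and $\Div(aw+f)=0$ in $\Omega$. Suppose that $w\in H_0(\Curl,\Omega)$, or that $w\in H(\Curl,\Omega)$ and $aw+f\in H_0(\Div,\Omega)$. Then, for $l\ge1$,
\[
\|w\|_{\Hs^l}\lesssim\|w\|_2+\|\Curl w\|_{\Hs^{l-1}}+\|f\|_{\Hs^l}+\sum_{\beta\ne0,\ |\beta|+|\beta'|\le l}\|\partial^\beta a\,\partial^{\beta'}w\|_2 ,
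\]
with a constant depending only on $l,c,C,\Omega,\Gamma$.
\end{lem}

\begin{proof}
By induction we may add $\|w\|_{\Hs^{l-1}}$ to the right-hand side. We localize and flatten $\Gamma$ or $\partial\Omega$ to $\{x_3=0\}$, transforming $w$ as a $1$-form and $aw+f$ as a $2$-form. At $\partial\Omega$ we reflect. With $R=\operatorname{diag}(1,1,-1)$, the extensions are $Ra(Rx)R$, $\mp Rw(Rx)$ and $\mp Rf(Rx)$, the upper sign belonging to the first boundary condition. We arrive at compactly supported fields on $\R^3$, smooth on both closed half-spaces, with $\Curl w=G$ and $\Div(aw+f)=f_0$. The piecewise $H^{l-1}$-norms of $G$ and $f_0$ are bounded by the right-hand side.

Let $\partial^\beta$ be a tangential derivative with $1\le|\beta|\le l$, and write $\partial^\beta w=z+\nabla\phi$ with $\Div z=0$. Then $\|z\|_2\lesssim\|G\|_{\Hs^{l-1}}$. Testing $\Div(a\partial^\beta w+[\partial^\beta,a]w+\partial^\beta f)=\partial^\beta f_0$ with $\phi$ bounds $\|\partial^\beta w\|_2$. On each half-space, the equation $\Curl w=G$ expresses $\partial_3w_1,\partial_3w_2$ by tangential derivatives. The divergence equation then expresses $\partial_3w_3$, because $a_{33}\ge c$. Induction on the number of normal derivatives finishes the proof.
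\end{proof}

For the fixed coefficient $a=\mu$, the last sum can be dropped by induction on $l$.

\subsection{Local well-posedness and continuation}

\begin{lem}[Uniqueness]\label{lem:unique}
If $(E,H)$ is a smooth solution on $(-\infty,T]$, then \eqref{eq:stab} holds.
\end{lem}

\begin{proof}
Let $\hat\M=\operatorname{diag}(\epsilon[\hat E],\mu)$. Since $K$ and $\partial_sK$ are bounded, $\hat\M$ is uniformly positive definite and Lipschitz in $t$, with constants independent of $\hat E$. The difference $W=(\hat E-E,\hat H-H)$ solves
\[
\partial_t(\hat\M W)+\A W=\bigl(\hat\varPhi-\varPhi-\partial_t\{(\epsilon[\hat E]-\epsilon[E])E+P[\hat E]-P[E]\},\ \hat\varPsi-\varPsi\bigr).
\]
The kernels and their $s$-derivatives are Lipschitz in $\xi$, and $E,\partial_tE$ are bounded. Hence $|\partial_t\{\cdots\}|\lesssim|W|+\partial_t^{-1}|W|$. The energy inequality applies to $W$, as one sees by mollifying in time and using Friedrichs' commutator lemma. Gronwall's inequality gives \eqref{eq:stab}.
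\end{proof}

Given $\tilde E\in\Ss_T$, put $\tilde\epsilon=\epsilon[\tilde E]$ and $\tilde P=P[\tilde E]$. By (R1), the linear system
\begin{equation}\label{eq:lin}
\partial_t(\tilde\epsilon E)-\Curl H=\varPhi-\partial_t\tilde P,\qquad\mu\partial_tH+\Curl E=\varPsi
\end{equation}
has a smooth solution. Integration in time gives
\begin{equation}\label{eq:div}
\Div(\tilde\epsilon E+\tilde P-\partial_t^{-1}\varPhi)=0,\qquad
\Div(\mu H-\partial_t^{-1}\varPsi)=0,\qquad \mu H-\partial_t^{-1}\varPsi\in H_0(\Div,\Omega).
\end{equation}
Let $\|\cdot\|_{k,t}$ be the piecewise $H^k$-norm, in time and space, on $Q_t=(-1,t)\times\Omega$.

\begin{lem}\label{lem:tame}
Let $k\ge1$ and $0\le t\le T$. If $|\tilde E|,|E|\le M$ on $Q_t$, then
\[
\|(E,H)\|_{k,t}^2\le C\Bigl(1+\int_0^t\bigl(\|\tilde E\|_{k,s}^2+\|(E,H)\|_{k,s}^2\bigr)\dd s\Bigr),
\]
where $C$ depends on $k,M,T$, the material and the sources only.
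\end{lem}

\begin{proof}
We use the Gagliardo--Nirenberg and Moser inequalities on $Q_t$, whose constants are uniform in $t\in[0,T]$. Denote the bracket on the right by $J$. We have
\[
\partial_t\tilde\epsilon=\partial_t\epsilon_0+K(0,x,\tilde E)+\int_0^T\partial_sK(s,x,\tilde E(t-s))\dd s,
\]
and a similar formula for $\partial_t\tilde P$. Thus $\tilde\epsilon$ and $\partial_t\tilde\epsilon$ are bounded, and
\begin{equation}\label{eq:moser}
\|\partial_t\tilde\epsilon\|_{k,t}+\|\partial_t\tilde P\|_{k,t}\lesssim1+\|\tilde E\|_{k,t},\qquad
\|\tilde\epsilon\|_{k,t}^2+\|\tilde P\|_{k,t}^2\lesssim J .
\end{equation}
The second bound follows from the first by integration in time.

Apply $\partial_t^j$, $j\le k$, to \eqref{eq:lin}. Besides $\tilde\epsilon\,\partial_t^{j+1}E$, this produces the terms $\partial_t^i(\partial_t\tilde\epsilon)\,\partial_t^{j-i}E$ with $i\le j$. Their norms in $L^2(Q_t)$ are $\lesssim\|E\|_{k,t}+M\|\partial_t\tilde\epsilon\|_{k,t}$. The energy estimate gives $\|\partial_t^j(E,H)(s)\|_2^2\lesssim1+\|\tilde E\|_{k,s}^2+\|(E,H)\|_{k,s}^2$ for $s\le t$. For
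\[
N_l=\sum_{j\le k-l}\|\partial_t^j(E,H)\|_{L^2(-1,t;\Hs^l)}
\]
we therefore have $N_0^2\lesssim J$.

Now apply Lemma~\ref{lem:divcurl} to $\partial_t^jE$ and $\partial_t^jH$, using \eqref{eq:lin} and \eqref{eq:div}. For $1\le l\le k$ we obtain
\[
N_l\lesssim N_{l-1}+1+\|\tilde P\|_{k,t}+\mathcal R,\qquad
\mathcal R=\sum_{\beta\ne0,\ |\beta|+|\beta'|\le k}\|\partial^\beta\tilde\epsilon\,\partial^{\beta'}E\|_{L^2(Q_t)},
\]
now with space-time derivatives. Each summand of $\mathcal R$ is $\lesssim\|\tilde\epsilon\|_{k,t}^{|\beta|/k}\|E\|_{k,t}^{|\beta'|/k}$, and $|\beta'|<k$. Hence $\mathcal R\le\eta\|E\|_{k,t}+C_\eta(1+\|\tilde\epsilon\|_{k,t})$ for every $\eta>0$. We absorb the first term and use \eqref{eq:moser}.
\end{proof}

\begin{prop}[Continuation criterion]\label{prop:local}
There are a maximal $T_*\in(0,\infty]$ and a solution of \eqref{eq:sys} which is smooth on $(-\infty,T]$ for all $T<T_*$. If $T_*<\infty$, then $\sup_{t<T_*}\|E(t)\|_\infty=\infty$.
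\end{prop}

\begin{proof}
We first show that a smooth solution on $(-\infty,T_0]$, $T_0\ge0$, can be continued. For $T_0=0$ this is the zero function. Extend it to some $(E^0,H^0)\in\Ss_T$, $T=T_0+1$, and let $M=1+\sup|E^0|$. Let $(E^{j+1},H^{j+1})$ solve \eqref{eq:lin} with $\tilde E=E^j$. All iterates agree for $t\le T_0$.

Put $y_j(t)=\|(E^j,H^j)\|_{k,t}^2$. As long as $|E^j|,|E^{j+1}|\le M$ on $Q_t$, Lemma~\ref{lem:tame} and Gronwall's inequality give $y_{j+1}(t)\le C_k(1+\int_0^ty_j)$. With $b_k=\max\{C_k,y_0(T)\}$, the bound $y_j(t)\le b_ke^{C_kt}$ thus passes from $j$ to $j+1$. For $k=4$, Sobolev's embedding yields $|\partial_tE^{j+1}|\le C'$ with $C'\ge1$ independent of $j$. By a continuity argument and induction, $|E^j|\le M$ on $Q_{T_1}$ for all $j$, where $T_1=T_0+1/(2C')$. So the iterates are bounded in every norm $\|\cdot\|_{k,T_1}$. As in Lemma~\ref{lem:unique},
\[
\|(E^{j+1}-E^j,H^{j+1}-H^j)(t)\|_2^2\lesssim\int_0^t\|E^j-E^{j-1}\|_2^2\dd s .
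\]
Hence they converge in $L^2(Q_{T_1})$, and by interpolation in all these norms, to a smooth solution. Together with Lemma~\ref{lem:unique}, this defines $T_*$.

If $T_*<\infty$ and $E$ is bounded, Lemma~\ref{lem:tame} with $\tilde E=E$ bounds all norms $\|(E,H)\|_{k,T_*}$. The solution is then smooth on $(-\infty,T_*]$ and can be continued, a contradiction.
\end{proof}

\subsection{Initial values}\label{sec:initial}

Consider \eqref{eq:maxwell} and \eqref{eq:KD} for $t\ge0$ without sources. Piecewise smooth initial values $(E_0,H_0,\chi_0)$ determine all time derivatives of a solution at $t=0$. We call them \emph{compatible} if these formal derivatives of $(E,H)$ lie in $\dom(\A)$, which is necessary for a smooth solution to exist.

\begin{cor}[Saturable Kerr--Debye model]\label{cor:KD}
Let $\epsilon_0,g$ be as in Example~\ref{ex:laws} and $\tau>0$. All compatible initial values with $\chi_0\ge0$ generate a unique piecewise smooth solution on $[0,\infty)\times\Omega$. On $\R^3$, with constant $\epsilon_0,\mu,g_0,g_1$, all $E_0,H_0\in C_c^\infty(\R^3)^3$ and $0\le\chi_0\in C^\infty(\R^3)$ generate a global smooth solution.
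\end{cor}

\begin{proof}
Let $K$ be as in Example~\ref{ex:laws}(i), defined for all real $s$. Borel's lemma gives a piecewise smooth pair $(\tilde E,\tilde H)$ with values in $\dom(\A)$ which has the formal Taylor series at $t=0$ and is supported in $|t|<\delta$. Here $\delta>0$ is as small as we like. Replace $\epsilon_0$ by
\[
\epsilon_0+e^{-t/\tau}\chi_0-\int_{-\delta}^0K(t-s,x,\tilde E(s))\dd s .
\]
As $K$ is nonnegative and bounded for $s\ge-\delta$, condition (M1) holds with the time origin $-\delta$ if $\delta$ is small. Define the sources as the left-hand side of \eqref{eq:sys} at $(\tilde E,\tilde H)$ for $t\le0$, and as zero for $t\ge0$. They are piecewise smooth by the choice of the Taylor series. The solution from Theorem~\ref{thm:main} equals $(\tilde E,\tilde H)$ for $t\le0$, by uniqueness. For $t\ge0$ it solves the initial value problem. Uniqueness for this problem follows as in Lemma~\ref{lem:unique}.

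For $\R^3$, fix $T$ and solve in a large ball. Since $\chi\ge0$, the local energy inequality bounds the speed of propagation in terms of $\epsilon_0$ and $\mu$. So the fields vanish near the boundary up to time $T$ and extend by zero.
\end{proof}

\section{Regularity in time}\label{sec:time}

To prove Theorem~\ref{thm:main}, we assume from now on that $T_*<\infty$, and show that $E$ is bounded. We write $\epsilon=\epsilon[E]$ and $P=P[E]$. Constants may depend on $T_*$, the material and the sources, but never on $t,T<T_*$. By (M1) and (M2), the matrices $\epsilon$, $\epsilon^{-1}$ and $\partial_t\epsilon$ are bounded on $[0,T_*)\times\Omega$.

\subsection{The differentiated system}

Let $u=\partial_tE$, $U=(u,\partial_tH)$ and $\M=\operatorname{diag}(\epsilon,\mu)$. Write
\[
\partial_t\epsilon=K(0,x,E)+\epsilon_1,\qquad\partial_t^2P=\partial_\xi L(0,x,E)u+P_2 .
\]
By (M2), $\epsilon_1$ and $\partial_t\epsilon_1$ are bounded, and $|\partial_t^2\epsilon_1|\lesssim1+|u|/\jb{E}$. Differentiating \eqref{eq:sys}, we find
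\begin{equation}\label{eq:U}
(\M\partial_t+\mathcal N+\A)U=\bigl(f_1-b(x,E)u,\ \partial_t\varPsi\bigr),
\end{equation}
where
\begin{align*}
b(x,\xi)z&=\bigl(2(K-K_\infty)z+(\partial_\xi K\,z)\xi+(\partial_\xi L-L_\infty)z\bigr)\big|_{s=0},\\
\mathcal N&=\operatorname{diag}\bigl((2K_\infty+L_\infty)|_{s=0}+2\epsilon_1,\ 0\bigr),\qquad
f_1=\partial_t\varPhi-(\partial_t\epsilon_1)E-P_2 .
\end{align*}
Here $\partial_\xi K\,z$ is the derivative of $K$ in the direction $z$. The matrices $\mathcal N,\partial_t\mathcal N$ are bounded, and
\begin{equation}\label{eq:b}
|b|+|\partial_\xi b|\lesssim\jb{\xi}^{-\gamma},\qquad|f_1|+|\partial_tf_1|\lesssim1+|u|+\partial_t^{-1}|u| .
\end{equation}

\begin{lem}\label{lem:first}
We have $\sup_{t<T_*}(\|U(t)\|_2+\|E(t)\|_{p_0})<\infty$, with $p_0$ from \textup{(R3)}.
\end{lem}

\begin{proof}
The bound for $U$ follows from \eqref{eq:U}, \eqref{eq:b} and the energy estimate. Then $E$ and $\Curl E$ are bounded in $L^2$, so $\Pi E$ is bounded in $L^6$ by (R2). By \eqref{eq:div} and (R3), $\|E(t)\|_{p_0}\lesssim1+\|P(t)\|_{p_0}\lesssim1+\int_0^t\|E\|_{p_0}\dd s$. Gronwall's inequality applies.
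\end{proof}

\subsection{A composition estimate}

Let $I=(-\infty,T]$ and $\delta_hv(t)=v(t)-v(t-h)$. The $p$-variation of $v\colon I\to\R^3$ is the seminorm
\[
\var_p(v)=\sup_{t_0<\dots<t_n\le T}\Bigl(\sum_j|v(t_j)-v(t_{j-1})|^p\Bigr)^{1/p}.
\]
It dominates $\sup|v|$ if $v=0$ for $t\le0$. For $0<\sigma\le1/4$ we put
\begin{equation}\label{eq:exponents}
r=\tfrac12+\sigma,\qquad p=1+2r=2+2\sigma .
\end{equation}
The threshold $3/2$ for composition operators and the use of $p$-variation come from \cite{BM} and \cite{BLS}. We need a weighted version for curves, with a constant that stays bounded as $\sigma\to0$.

\begin{lem}\label{lem:comp}
Let $b$ be matrix-valued with $|b(\xi)|+|\nabla b(\xi)|\le\jb{\xi}^{-\gamma}$, $\gamma>1/2$. Let $z\colon I\to\R^3$ be smooth and zero for $t\le0$. Let $m\colon I\to[m_0,1]$ be smooth with $m_0>0$ and $|m'|\le\varrho m$, and set $v=mz'$. Then
\[
\int_0^{1/\varrho}\|\delta_h(b(z)v)\|_{L^2(I)}^2\frac{\mathrm dh}{h^{1+2r}}
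\lesssim\int_0^{1/\varrho}\|\delta_hv\|_{L^2(I)}^2\frac{\mathrm dh}{h^{1+2r}}+m_0^{-2\sigma}\var_p(v)^p ,
\]
with a constant depending only on $\gamma$.
\end{lem}

\begin{proof}
Let $\Delta(t,h)=|\delta_hv(t)|+\fint_0^h|\delta_sv(t)|\dd s$. By Jensen's inequality and Fubini's theorem, $\iint\Delta^2h^{-1-2r}\dd t\dd h$ is bounded by the first term on the right. We have
\[
|\delta_h(b(z)v)(t)|\le\Delta+|v(t)|\,|\delta_h(b(z))(t)| ,
\]
which is at most $5\Delta$ if $|v(t)|\le2\Delta$. Otherwise $|v(t-h)|$ is comparable to $|v(t)|$, and $\fint_{t-h}^t|v|\le\frac32|v(t)|$. Since $h\le1/\varrho$, the weight $m$ is comparable to a constant on $[t-h,t]$. Hence $|z'(t)|$ and $|z'(t-h)|$ are comparable, and $|\delta_hz(t)|\lesssim h|z'(t)|$. From $|b(\xi)-b(\xi')|\lesssim\min\{1,|\xi-\xi'|\}(\jb{\xi}^{-\gamma}+\jb{\xi'}^{-\gamma})$ we get
\[
|v(t)|^2|\delta_h(b(z))(t)|^2\lesssim\sum_{s\in\{t,\,t-h\}}|v(s)|^2\jb{z(s)}^{-2\gamma}\min\{1,h|z'(s)|\}^2 .
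\]
Now $\int_0^\infty\min\{1,h|z'|\}^2h^{-1-2r}\dd h\lesssim|z'|^{2r}\le m_0^{-2\sigma}|v|^{2\sigma}|z'|$. So it remains to prove
\begin{equation}\label{eq:cross}
\int_I|v|^p\,\jb{z}^{-2\gamma}|z'|\dd t\lesssim\var_p(v)^p .
\end{equation}

Fix $\eta>0$ and put $t_0=0$. Let $s_j$ be the first time $\ge t_{j-1}$ with $|v(s_j)|\ge\eta$. Let $t_j$ be the first time after $s_j$ with $|v(t_j)-v(s_j)|=|v(s_j)|/2$; if there is none, put $t_j=T$ and stop. By uniform continuity we obtain finitely many intervals $[s_j,t_j]$, and they cover $\{|v|\ge\eta\}$. Let $e_j=v(s_j)/|v(s_j)|$. On $[s_j,t_j]$ we have $|v|\le\frac32|v(s_j)|$ and $v\cdot e_j\ge|v|/3$, hence also $z'\cdot e_j\ge|z'|/3$. Therefore
\[
\int_{s_j}^{t_j}\jb{z}^{-2\gamma}|z'|\dd t\le3\int_{s_j}^{t_j}\jb{z\cdot e_j}^{-2\gamma}\,z'\cdot e_j\dd t\le3\int_\R\jb{y}^{-2\gamma}\dd y<\infty .
\]
Except possibly for the last interval, $|v(s_j)|=2|v(t_j)-v(s_j)|$. Thus $\sum_j|v(s_j)|^p\le(2^p+1)\var_p(v)^p$, and \eqref{eq:cross} follows as $\eta\to0$.
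\end{proof}

We shall estimate $\var_p$ by the inequality behind Peetre's embedding theorem,
\begin{equation}\label{eq:peetre}
\var_p(v)\lesssim\lambda^{1/p}\bigl(\|v\|_{L^p(I)}+\lambda^{-1}\|v'\|_{L^p(I)}\bigr)\qquad(\lambda>0).
\end{equation}
Indeed, on an interval $J$ of length at most $1/\lambda$, the $p$-th power of the increment is at most $\lambda^{1-p}\int_J|v'|^p$. On a longer interval $J$ we have $\sup_J|v|^p\lesssim\int_J(\lambda|v|^p+\lambda^{1-p}|v'|^p)$. Summing over a partition gives \eqref{eq:peetre}.

\subsection{Passing the critical order}

For $\chi\in C_c^\infty(0,1)$ let $\chi_\lambda(t)=\lambda\chi(\lambda t)$. Convolution with $\chi_\lambda$ in time is causal. We fix $\zeta\in C_c^\infty(0,1)$ with $\int\zeta=1$ and put $\psi=2\zeta(2\,\cdot)-\zeta$, so that $\psi_\lambda=\zeta_{2\lambda}-\zeta_\lambda$.

\begin{prop}[H\"older continuity of $\partial_t(E,H)$]\label{prop:time}
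There are $r\in(1/2,3/4]$ and $C$ such that $\|U(t)-U(s)\|_2\le C|t-s|^r$ for all $s,t<T_*$.
\end{prop}

\begin{proof}
We use parameters $\kappa\ge1$ and $\sigma$, the exponents \eqref{eq:exponents}, and
\[
\varrho=\kappa/\sigma .
\]
We will first choose $\kappa$ large and then $\sigma$ small. In particular, we may assume that $\varrho$ is large, $\varrho^\sigma\le2$ and $p\le p_0$. In this proof, the constants in $\lesssim$ are independent of $\kappa$, $\sigma$ and $T$. The letter $B$ stands for any bound $C_*\varrho^N$, where $N$ is an absolute constant and $C_*$ may depend on $\kappa$ and on the solution, but not on $\sigma$ or $T$. Time norms are taken over $I=(-\infty,T]$ with $T<T_*$. We abbreviate $L^q(I;L^2(\Omega))$ by $L^qL^2$ and $L^p(I\times\Omega)$ by $L^p$.

\medskip\noindent\emph{Step 1: The weight.}
Choose $0\le t_0<t_1<T_*$ with $T_*-t_0\le1/\kappa$. Choose a smooth $\eta\colon\R\to[0,1]$ with $\eta=0$ for $t\le t_0$ and $\eta=1$ for $t\ge t_1$. These choices depend on $\kappa$ but not on $\sigma$. Let
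\[
m=\exp(-\varrho\,\partial_t^{-1}\eta),\qquad V=(v,w)=mU .
\]
On $I$ we have $m\ge m_0:=e^{-\varrho/\kappa}$, and $m_0^{-2\sigma}=e^2$. By \eqref{eq:U},
\begin{equation}\label{eq:V}
(\M\partial_t+\varrho\M+\mathcal N+\A)V=F:=F_*-(b(x,E)v,0),
\end{equation}
where $F_*=m(f_1,\partial_t\varPsi)+\varrho(1-\eta)\M V$. The last term of $F_*$ is supported in $t\le t_1$, where the solution is smooth. By \eqref{eq:b} and Lemma~\ref{lem:first}, the functions $F$, $F_*$ and $\partial_tF_*$ are therefore bounded by $B$ in $L^\infty L^2$. Define
\begin{gather*}
\tn{W}=\varrho\|W\|_{L^2L^2}+\varrho^{1/2}\|W\|_{L^\infty L^2},\\
X^2=\int_0^{1/\varrho}\tn{\delta_hV}^2\frac{\mathrm dh}{h^{1+2r}},\qquad
\V^p=\int_\Omega\var_p(v(\cdot,x))^p\dd x .
\end{gather*}
Both $X$ and $\V$ are finite. Moreover, $X$ is continuous in $T$ and vanishes at $T=0$.

\medskip\noindent\emph{Step 2: We show}
\begin{equation}\label{eq:step2}
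X^2\lesssim\V^p+B .
\end{equation}
Let $W$ solve the linear equation \eqref{eq:V} with an arbitrary right-hand side $G\in\Ss_T$, see (R1). For large $\varrho$, the energy estimate gives $\tn{W}\lesssim\|G\|_{L^2L^2}$. The derivative $\partial_tW$ solves the same equation with $\mathcal N+\partial_t\M$ in place of $\mathcal N$ and with right-hand side $\partial_tG-(\varrho\,\partial_t\M+\partial_t\mathcal N)W$. Hence $\tn{\partial_tW}\lesssim\|\partial_tG\|_{L^2L^2}+\|G\|_{L^2L^2}$.

Given $h$, split $F=F_0+F_1$ with $F_1=\zeta_{1/h}*F$, and split $V=V_0+V_1$ accordingly. Then
\[
\tn{\delta_hV}\le2\tn{V_0}+h\tn{\partial_tV_1}\lesssim\fint_0^h\|\delta_sF\|_{L^2L^2}\dd s+h\|F\|_{L^2L^2}.
\]
We square, integrate in $h$ and apply Lemma~\ref{lem:comp} for each $x$, with $z=E(\cdot,x)$. This yields
\[
X^2\lesssim\int_0^{1/\varrho}\|\delta_hF\|_{L^2L^2}^2\frac{\mathrm dh}{h^{1+2r}}+B\lesssim\varrho^{-2}X^2+\V^p+B ,
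\]
and \eqref{eq:step2} follows for large $\varrho$.

\medskip\noindent\emph{Step 3: We show}
\begin{equation}\label{eq:step3}
\V\lesssim\kappa^{-1}X+B .
\end{equation}
For $\lambda\ge\varrho$ let $Y_\lambda=\fint_0^{1/\lambda}\tn{\delta_hV}\dd h$. Sums over $\lambda$ run through $\varrho,2\varrho,4\varrho,\dots$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:Y}
\sum_\lambda\lambda^{2r}Y_\lambda^2\lesssim X^2 .
\end{equation}
Interpolation gives $\|W\|_{L^pL^2}\le\varrho^{-1+\sigma/p}\tn{W}\le2\varrho^{-1}\tn{W}$.

Let $\chi$ be one of the functions $\psi,\psi',\zeta'$, all of which have mean zero. The second line of \eqref{eq:V} expresses $\Curl(\chi_\lambda*v)$ through $\lambda(\chi')_\lambda*w$, $\varrho\chi_\lambda*w$ and $F_*$. Hence
\[
\|\chi_\lambda*V\|_{L^pL^2}\lesssim\varrho^{-1}Y_\lambda,\qquad
\|\Curl(\chi_\lambda*v)\|_{L^pL^2}\lesssim\lambda\varrho^{-1}Y_\lambda+B .
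\]
Let $\vartheta=3(\frac12-\frac1p)=3\sigma/p$. By (R2) and interpolation between $L^2$ and $L^6$, we have $\|\Pi z\|_p\lesssim\lambda^\vartheta\|z\|_2+\lambda^{\vartheta-1}\|\Curl z\|_2$ for $z\in H_0(\Curl,\Omega)$. Thus
\begin{equation}\label{eq:transversal}
\|\Pi(\chi_\lambda*v)\|_{L^p}\lesssim\lambda^\vartheta\varrho^{-1}Y_\lambda+\lambda^{\vartheta-1}B .
\end{equation}

For the gradient part we differentiate \eqref{eq:div} in time and obtain
\[
\Div(\epsilon v+f)=0,\qquad f=m\bigl((\partial_t\epsilon)E+\partial_tP-\varPhi\bigr).
\]
Note that $|\partial_t^2\epsilon|\,|E|\lesssim|u|+|E|$ by (M2). So Lemma~\ref{lem:first} gives $\|f\|_{L^p}\lesssim1$ and $\|\partial_tf\|_{L^p}\lesssim\varrho+\|v\|_{L^p}$. Convolving with $\chi_\lambda$, we find
\[
\Div\Bigl(\epsilon(t)\,(\chi_\lambda*v)(t)+(\chi_\lambda*f)(t)-\int\chi_\lambda(s)\,\delta_s\epsilon(t)\,v(t-s)\dd s\Bigr)=0 .
\]
Since $|\delta_s\epsilon|\lesssim s$, estimate (R3) and \eqref{eq:transversal} imply
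\[
\|\chi_\lambda*v\|_{L^p}\lesssim\lambda^\vartheta\varrho^{-1}Y_\lambda+\lambda^{\vartheta-1}B+\lambda^{-1}\|v\|_{L^p}.
\]
The same argument, with the bound $\|V\|_{L^pL^2}\lesssim1$ from Lemma~\ref{lem:first}, gives $\|\zeta_\varrho*v\|_{L^p}\lesssim B+\varrho^{-1}\|v\|_{L^p}$.

Now write $v=\zeta_\varrho*v+\sum_\lambda\psi_\lambda*v$ and apply \eqref{eq:peetre} to each term. As $1/p+\vartheta\le7/10$, we get
\[
\V\lesssim\varrho^{-1}\sum_\lambda\lambda^{1/p+\vartheta}Y_\lambda+B+\varrho^{1/p-1}\|v\|_{L^p}.
\]
The last term is absorbed for large $\varrho$, because $\|v\|_{L^p}\lesssim\V$. The decisive identity is
\[
\frac1p+\vartheta-r=-\frac{\sigma^2}{1+\sigma}<0 .
\]
By \eqref{eq:Y}, the sum is therefore $\lesssim\bigl(\sum_{j\ge0}2^{-2j\sigma^2/(1+\sigma)}\bigr)^{1/2}X\lesssim\sigma^{-1}X$. Since $\sigma\varrho=\kappa$, this proves \eqref{eq:step3}.

\medskip\noindent\emph{Step 4: Choice of the parameters.}
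By \eqref{eq:step2} and \eqref{eq:step3},
\[
X^2\le C_1\kappa^{-2}X^{2+2\sigma}+B_1^2,\qquad B_1=C_*(\kappa/\sigma)^N,
\]
where $C_1$ does not depend on $\kappa$, $\sigma$ or $T$. Fix $\kappa$ with $C_1\kappa^{-2}\le1/8$. Then $C_*$ is fixed, and $(2B_1)^{2\sigma}\to1$ as $\sigma\to0$. Fix $\sigma$ so small that, in addition to the earlier requirements, $(2B_1)^{2\sigma}\le2$. Now $X\le2B_1$ implies $X^2\le X^2/4+B_1^2$, and thus $X<2B_1$. By continuity in $T$, we have $X<2B_1$ for all $T<T_*$.

Finally, average $\tn{\delta_hV}\le\tn{\delta_sV}+\tn{\delta_{h-s}V}$ over $s\in(0,h)$. For $h\le1/\varrho$ this gives $\tn{\delta_hV}\le2Y_{1/h}\le2h^rX$. The claim follows, since $U$ is bounded in $L^2$ and $1/m$ is now a fixed Lipschitz function on $(-\infty,T_*)$.
\end{proof}

\begin{cor}\label{cor:A}
There is $\alpha\in(0,1)$ such that $\sup_{t<T_*}\|\Pi E(t)\|_{C^\alpha(\overline\Omega)}<\infty$.
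\end{cor}

\begin{proof}
Let $\lambda\ge1$ and $z_\lambda=\psi_\lambda*\partial_tH$. Proposition~\ref{prop:time} gives $\|z_\lambda(t)\|_2\lesssim\lambda^{-r}$. By \eqref{eq:U}, $\Curl\partial_tH-\partial_t(\epsilon u)$ is bounded in $L^2$, and $\epsilon u$ is $r$-H\"older continuous in time with values in $L^2$. So $\|\Curl z_\lambda(t)\|_2\lesssim\lambda^{1-r}$. By \eqref{eq:div} and Lemma~\ref{lem:divcurl} with $a=\mu$ and $l=1$, we get $\|z_\lambda(t)\|_6\lesssim\lambda^{1-r}$. In the same way, $\zeta*\partial_tH$ is bounded in $L^6$.

Choose $\theta\in(1/2,r)$ and define $q\in(3,4)$ by $1/q=1/2-\theta/3$. Then $\|z_\lambda(t)\|_q\lesssim\lambda^{\theta-r}$, which is summable over $\lambda=1,2,4,\dots$. Hence $\Curl E=\varPsi-\mu\partial_tH$ is bounded in $L^q$. The claim follows from (R2), with $\alpha=1-3/q$.
\end{proof}

\section{Regularity in space}\label{sec:space}

\subsection{A Schauder estimate for the relative oscillation}

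In the next lemma, the seminorm $[a]_\alpha$ enters linearly, and it multiplies the values of $\nabla\phi$ at the two points under consideration rather than $\|\nabla\phi\|_\infty$. The proof is Campanato's iteration carried out at a single point. The treatment of the interface follows the theory of laminates in \cite{CKV,Dong}.

\begin{lem}\label{lem:schauder}
Let $a\in\Cs^\alpha$ be symmetric with $c\le a\le C$, and let $\omega$ be a modulus of continuity for $a$ on each $\Omega_i$. Let $\phi\in H_0^1(\Omega)$ and $\nabla\phi,f\in\Cs^\alpha$ satisfy $\Div(a\nabla\phi+f)=0$ in $\Omega$. Given $d>0$, there are $s_1,C'>0$, depending only on $d,\omega,\alpha,c,C,\Omega,\Gamma$, such that
\[
\frac{|\nabla\phi(x)-\nabla\phi(y)|}{|x-y|^\alpha}\le C'\Bigl((1+[a]_\alpha)\bigl(|\nabla\phi(x)|+|\nabla\phi(y)|+\|f\|_\infty\bigr)+[f]_\alpha+\|\nabla\phi\|_2\Bigr)
\]
for all $x,y\in\Omega_i$ with $0<|x-y|\le s_1$. The norms of $f$ are taken over $B(x,d)\cap\Omega$.
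\end{lem}

\begin{proof}
The statement is invariant under smooth changes of variables. We flatten $\Gamma$ or $\partial\Omega$ using finitely many charts, and at $\partial\Omega$ we extend $\phi$ oddly as in Lemma~\ref{lem:divcurl}. We may then assume that $a$, $f$, $\nabla\phi$ are H\"older continuous on both sides of $\{x_3=0\}$, and that $x,y$ lie in $\{x_3>0\}$. Balls which do not meet this plane are a special case of what follows.

\medskip\noindent\emph{Frozen coefficients.}
Let $\bar a$ be constant on each half-space, with the above ellipticity bounds. For a function $z$ put $Dz=(\partial_1z,\partial_2z,(\bar a\nabla z)_3)$, so that $|Dz|$ is comparable to $|\nabla z|$. If $\Div(\bar a\nabla z)=0$ in any ball $B_s$, then for all $e\in\R^3$
\begin{equation}\label{eq:laminate}
\sup_{B_{s/2}}|\nabla Dz|\lesssim s^{-1}\Bigl(\fint_{B_s}|Dz-e|^2\Bigr)^{1/2}.
\end{equation}
Indeed, we may assume $s=1$. We may also assume $e=0$, because every constant equals $D\ell$ for a piecewise affine solution $\ell$. Tangential derivatives of $z$ are again solutions, so Caccioppoli's inequality bounds all tangential derivatives of $Dz$ locally in $L^2$. By the equation, $|\nabla Dz|\lesssim|\partial_1Dz|+|\partial_2Dz|$, and the same holds for the tangential derivatives of $z$. Hence all tangential derivatives of $Dz$ are locally bounded in $H^1$, and thus in $L^\infty$. This gives \eqref{eq:laminate}.

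Next let $B_s=B(x,s)$. Suppose that $\Div(\bar a\nabla w+g)=0$ in $B_{s_0}$, that $(\fint_{B_s}|g|^2)^{1/2}\le Gs^\alpha$ for $s\le s_0$, and that $\fint_{B_s}|\nabla w|^2\to0$ as $s\to0$. We claim that
\begin{equation}\label{eq:pointwise}
N:=\sup_{s\le s_0}s^{-\alpha}\Bigl(\fint_{B_s}|\nabla w|^2\Bigr)^{1/2}\lesssim G+s_0^{-\alpha}\Bigl(\fint_{B_{s_0}}|\nabla w|^2\Bigr)^{1/2},
\end{equation}
with a constant independent of $s_0$. Let $\Theta(s)=\inf_e(\fint_{B_s}|Dw-e|^2)^{1/2}$. Compare $w$ on $B_s$ with the solution of $\Div(\bar a\nabla z)=0$ that has the same boundary values. By \eqref{eq:laminate},
\[
\Theta(\theta s)\le C_0\theta\,\Theta(s)+C_\theta Gs^\alpha\qquad(0<\theta\le1/2).
\]
Choosing $\theta$ with $C_0\theta\le\theta^\alpha/2$ and iterating, we get $\Theta(s)\lesssim s^\alpha(G+s_0^{-\alpha}\Theta(s_0))$. The means of $Dw$ over $B_s$ and $B_{s/2}$ differ by $\lesssim\Theta(s)$, and they tend to zero as $s\to0$. Summation proves \eqref{eq:pointwise}.

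\medskip\noindent\emph{Freezing at $x$.}
On the upper half-space let $\bar a=a(x)$ and $\bar f=f(x)$. On the lower one, let $\bar a,\bar f$ be the limits of $a,f$ from below at the point $(x_1,x_2,0)$. On $B_s$ we then have
\[
|a-\bar a|\le\min\{\omega(s),[a]_\alpha s^\alpha\},\qquad|f-\bar f|\le[f]_\alpha s^\alpha .
\]
Let $\ell$ be continuous and piecewise affine, with $\nabla\ell=\nabla\phi(x)$ on the upper side and $\Div(\bar a\nabla\ell+\bar f)=0$. Then $|\nabla\ell|\lesssim|\nabla\phi(x)|+\|f\|_\infty$. The function $w=\phi-\ell$ solves $\Div(\bar a\nabla w+g)=0$ with
\[
g=(a-\bar a)\nabla w+(a-\bar a)\nabla\ell+f-\bar f .
\]
Its quantity $N=N(x)$ is finite, since $\nabla w$ is H\"older continuous near $x$ and vanishes at $x$. So \eqref{eq:pointwise} applies with $G=\omega(s_0)N+[a]_\alpha\sup|\nabla\ell|+[f]_\alpha$. Fix $s_0$, small compared with $d$, such that the term $\omega(s_0)N$ can be absorbed. This gives
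\[
N(x)\lesssim(1+[a]_\alpha)(|\nabla\phi(x)|+\|f\|_\infty)+[f]_\alpha+\|\nabla\phi\|_2 ,
\]
and the same bound holds at $y$. Let $s=2|x-y|\le s_0$. The part of $B(x,s)\cap B(y,s)$ in the upper half-space has volume $\gtrsim s^3$. Averaging over it yields $|\nabla\phi(x)-\nabla\phi(y)|\lesssim s^\alpha(N(x)+N(y))$.
\end{proof}

\subsection{Boundedness of the electric field}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:unique} and Proposition~\ref{prop:local}, it suffices to show that $E$ is bounded if $T_*<\infty$.

Since $\partial_t\epsilon$ is bounded, $\epsilon(t)$ converges uniformly as $t\to T_*$. Hence $\epsilon$ is continuous on each compact set $[0,T_*]\times\overline\Omega_i$, and the matrices $\epsilon(t)$ have a common modulus of continuity. Write $E=\Pi E+\nabla\phi$ with $\phi(t)\in H_0^1(\Omega)$. By \eqref{eq:div},
\[
\Div(\epsilon\nabla\phi+f)=0,\qquad f=\epsilon\,\Pi E+P-\partial_t^{-1}\varPhi .
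\]
By Corollary~\ref{cor:A} and Lemma~\ref{lem:first}, $\|\Pi E\|_{C^\alpha}$ and $\|\nabla\phi\|_2$ are bounded. So Lemma~\ref{lem:schauder} applies at every $t<T_*$, with uniform constants. Let $Z(t)=[\epsilon(t)]_\alpha$.

By (M3) there is $d>0$ such that $P=0$ on $B(x,d)$ whenever $x\in S_K$. On such a ball, $\|f\|_\infty\lesssim1$ and $[f]_\alpha\lesssim1+Z$. For $x\in S_K\cap\Omega_i$ and $y\in\Omega_i$ with $|x-y|\le s_1$, we conclude that
\begin{equation}\label{eq:relative}
\frac{|E(t,x)-E(t,y)|}{\jb{E(t,x)}+\jb{E(t,y)}}\lesssim(1+Z(t))\,|x-y|^\alpha .
\end{equation}
On the other hand, $K$ and $\partial_xK$ are bounded and $|\partial_\xi K|\lesssim\jb{\xi}^{-1}$. For $x,y\in\Omega_i$ this implies
\[
|K(s,x,\xi)-K(s,y,\xi')|\lesssim|x-y|+\frac{|\xi-\xi'|}{\jb{\xi}+\jb{\xi'}} .
\]
To see it, use the mean value theorem if $|\xi-\xi'|\le\frac12\max\{\jb{\xi},\jb{\xi'}\}$, and the bound on $K$ otherwise. Combining this with \eqref{eq:relative}, we obtain
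\[
[K(s,\cdot,E(t,\cdot))]_\alpha\lesssim1+Z(t),
\]
since pairs of points outside $S_K$ or at distance more than $s_1$ are trivial. By \eqref{eq:law}, $Z(t)\lesssim1+\int_0^tZ(s)\dd s$. Hence $Z$ is bounded on $[0,T_*)$.

Now we apply Lemma~\ref{lem:schauder} on all of $\Omega$ and get $[E(t)]_\alpha\lesssim1+\|E(t)\|_\infty+\|P(t)\|_{\Cs^\alpha}$. The term $\|E\|_\infty\le\eta[E]_\alpha+C_\eta\|E\|_2$ is absorbed for small $\eta$. Since $|L|+|\partial_xL|\lesssim|\xi|$ and $|\partial_\xi L|\lesssim1$, we arrive at
\[
\|E(t)\|_{\Cs^\alpha}\lesssim1+\int_0^t\|E(s)\|_{\Cs^\alpha}\dd s .
\]
By Gronwall's inequality, $E$ is bounded on $[0,T_*)\times\Omega$. This contradicts Proposition~\ref{prop:local}, so $T_*=\infty$.
\end{proof}

\section{Closing remarks}\label{sec:closing}

\subsection{Laws without saturation}
The proofs of Lemma~\ref{lem:tame} and Proposition~\ref{prop:local}, and of uniqueness among smooth solutions, use only (M1). A smooth solution of the classical Kerr--Debye system with interface can therefore break down only if $E$ becomes unbounded. This is the three-dimensional form of the semilinear behaviour described in \cite{CHN}. We do not decide whether such a breakdown occurs. Without saturation, $\partial_t\epsilon$ is not bounded a priori, and both Proposition~\ref{prop:time} and the common modulus of continuity in Section~\ref{sec:space} rely on this bound.

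\subsection{Overlapping memory terms}
Condition (M3) is used only for \eqref{eq:relative}. If $P\ne0$ near $S_K$, then the oscillation of $E(t)$ is bounded by past values of $|E|$, which need not be comparable to the present one. We do not know whether Theorem~\ref{thm:main} remains true in this case, for instance when a Drude metal touches a Kerr--Debye medium. Proposition~\ref{prop:time} and Corollary~\ref{cor:A} hold without (M3), so a singularity could only appear in the gradient part of $E$.

\subsection{Long times}
Our hypotheses do not require the material to be passive, and our bounds depend on the time interval. We make no claim about the decay of large solutions.

\end{document}
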